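\documentclass[12pt]{article}
\usepackage[left=2cm,top=2.5cm,right=2cm,bottom=3cm,nohead]{geometry}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ht}{\mathbb{H}^3}
\newcommand{\M}{\mathcal{M}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Hil}{\mathcal{H}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title{Universal rates for the loss of fermionic hair at static horizons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how fast the force mediated by neutrino pairs dies away as a lepton is lowered towards a static non-degenerate Killing horizon in four dimensions. No spatial symmetry, horizon topology or field equation is assumed, and the neutrino may have a Dirac mass. At proper distance $\delta$ from the horizon, the potential due to lepton number falls like $\delta/\log(1/\delta)$ in the Boulware state and like $\delta^{1+T/T_H}$ at temperature $T>0$. The potential due to the lepton's spin is larger by a factor $1/\delta$, so that in the Boulware state it disappears only logarithmically. We prove that these rates are attained at every point of every such horizon. We find the Boulware coefficients in closed form for massless neutrinos on Schwarzschild and Reissner-Nordstr\"om. We also correct the hyperbolic space potential of Gibbons and Warnick, which removes its disagreement with the rate found by Hartle.
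\end{abstract}

\section{Introduction}

A black hole has no lepton number which can be measured from outside. A lepton held outside the hole, however, makes itself felt at a distance through the exchange of neutrino pairs \cite{FS}, so this force ought to disappear as the lepton is lowered to the horizon. For the simplest black holes the question was studied by Hartle \cite{Hartle71,Hartle72} and Teitelboim \cite{Teitelboim}. One would like to know how fast the force disappears, and how much of the answer is independent of the black hole.

Gibbons and Warnick \cite{GW} approached such questions through the optical metric, which is asymptotically hyperbolic near any static non-degenerate horizon \cite{SS}. By matching to propagators on hyperbolic space they argued that scalar hair is lost like $\delta$ and massive vector hair like $\delta^2$, where $\delta$ is the proper distance from the source to the horizon. Their treatment of fermions was less complete. It rested on an assumed completeness relation, and the calculation was carried through only for $\R_t\times\Ht$ and de Sitter space. It gave the rate $\delta/\log^3(1/\delta)$, whereas Hartle had found $\delta/\log(1/\delta)$ for Schwarzschild.

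The aim of this paper is to settle the fermionic case for static horizons. We shall be concerned with two things:
\begin{itemize}
\item A proof of the sharp rates, with their leading coefficients, for a horizon of any shape and topology, for any Dirac mass of the neutrino and for any temperature $T$ of the neutrino field.
\item Exact calculations in hyperbolic space, de Sitter, Schwarzschild and Reissner-Nordstr\"om.
\end{itemize}
With $T_H$ the Hawking temperature of the horizon being approached, the rates are as follows.
\begin{center}
\begin{tabular}{l|cc}
State & Lepton number & Spin tangent to the horizon\\ \hline
Boulware, $T=0$ & $\delta/\log(1/\delta)$ & $1/\log(1/\delta)$\\
Thermal, $T>0$ & $\delta^{1+T/T_H}$ & $\delta^{T/T_H}$\\
Hartle-Hawking, $T=T_H$ & $\delta^2$ & $\delta$
\end{tabular}
\end{center}
The first entry is Hartle's rate, which is thus universal. To our knowledge the other entries are new even for Schwarzschild. They show that the exponent depends on the quantum state, and that the spin of a lepton outlasts its lepton number.

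Since Hartle's work the neutrino force has been studied mainly in flat space, where its dependence on temperature and spin is well understood \cite{HP,FGN,Stadnik}. The influence of the quantum state on Casimir-Polder forces outside a Schwarzschild black hole is discussed in \cite{ZY,MKM}. Closest to our analysis is the work of Guillarmou, Moroianu and Park \cite{GMP1,GMP2}. For the massless Dirac operator on a conformally compact asymptotically hyperbolic manifold, they show that the resolvent is regular at zero frequency and that its boundary value lies in one eigenspace of Clifford multiplication by the normal. We need these properties in the presence of a mass and of asymptotically flat ends, and we prove them by energy estimates. We quote Hartle's result from the account in \cite{GW}. We have not compared his calculation with our coefficient for Schwarzschild lepton number hair in the Boulware state, and claim no priority in that special case.

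The paper is organised as follows. We first express the potential in terms of the Dirac Green's function at imaginary frequency, and evaluate it on hyperbolic space. We then state and prove the general result. Finally we work out the coefficients for the standard spherical horizons. Two estimates at spatial infinity are left to an appendix.

\section{Neutrinos and the optical metric}

\subsection{Static horizons}

We consider the metric
\begin{equation}
ds^2=-N^2dt^2+\gamma
\end{equation}
on $\R_t\times\M$, where $(\M,\gamma)$ is a smooth, connected, oriented Riemannian $3$-manifold with compact non-empty boundary $\Sigma$. We make two assumptions.
\begin{itemize}
\item $N$ is smooth on $\M$, positive in the interior and zero on $\Sigma$. On each component of $\Sigma$, $|dN|$ is a positive constant $\kappa$, the surface gravity. It may differ between components.
\item $\M$ is the union of a compact set and finitely many asymptotically flat ends, possibly none. On each end $\gamma_{ij}-\delta_{ij}$ and $N-N_\infty$ are $O(r^{-\tau})$ for some $0<\tau<1$ and $N_\infty>0$, and each derivative gains a power of $1/r$.
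\end{itemize}
The optical metric $N^{-2}\gamma$ is then complete, and asymptotically hyperbolic at $\Sigma$.

Fix a spin structure, with two-component spinor bundle $S$ and Hermitian Clifford multiplication $\sigma$. On $S\oplus S$ let $\alpha=\mathrm{diag}(\sigma,-\sigma)$, let $\beta$ exchange the summands, and put
\begin{equation}
\D=-i\alpha^j\nabla_j+m\beta,\qquad m\ge0 .
\end{equation}
In terms of $u=N^{1/2}\Psi$, the Dirac equation for the neutrino field $\Psi$ is $i\partial_tu=Hu$, where
\begin{equation}
H=N\D\qquad\text{on}\qquad \Hil=L^2(N^{-1}dv_\gamma).
\end{equation}
By conformal covariance, $u\mapsto Nu$ carries $H$ to the massless Dirac operator of the optical metric plus $mN\beta$. A symmetric first order operator with bounded symbol on a complete manifold is essentially self-adjoint on $C_c^\infty$ \cite{Chernoff}, so this is true of $H$.

For real $\omega\neq0$ and $f$ compactly supported in the interior, the equation
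\begin{equation}
L_\omega u:=\Big(\D-\frac{i\omega}{N}\Big)u=f
\end{equation}
therefore has exactly one solution in $\Hil$, namely $R_\omega f=(H-i\omega)^{-1}Nf$. It obeys
\begin{equation}\label{resbound}
\|R_\omega f\|_\Hil\le|\omega|^{-1}\|N^{1/2}f\| ,
\end{equation}
where an unmarked norm is that of $L^2$. We write $g_\omega(x,x')$ for the kernel of $R_\omega$ with respect to $dv_\gamma$. It satisfies $g_\omega(x,x')^\dagger=g_{-\omega}(x',x)$.

We shall also use unique continuation: a solution of $L_\omega u=0$ which vanishes on an open subset of a connected manifold vanishes identically. This follows from Aronszajn's theorem \cite{Aronszajn}, since $\D L_\omega$ has the Laplacian as its principal part.

\subsection{Neutrino mediated forces}

As in \cite{Hartle72,GW}, the leptons are classical and at rest, and we work to second order in the Fermi constant $G_F$. We choose conventions so that the weak interaction involves the first summand of $S\oplus S$. A lepton at $x$ adds $\sqrt2\,G_FN\Psi^\dagger\Gamma\Psi(x)$ to the Hamiltonian. Here $\Gamma=q+\sigma(s)$ on the first summand and $\Gamma=0$ on the second, $q$ is the weak charge, and $s$ is the spin polarisation multiplied by the axial coupling.

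At temperature $T$ and zero chemical potential, the one-particle density matrix of the neutrinos is $T\sum_n(i\omega_n-H)^{-1}$ up to a constant, with $\omega_n=(2n+1)\pi T$. A second lepton at $x'$ perturbs $H$, and so changes $\langle\Psi^\dagger\Gamma\Psi(x)\rangle$ by
\[
\frac{\sqrt2\,G_F}{N(x)}\,T\sum_{n\in\mathbb Z}\tr\big[\Gamma g_{\omega_n}(x,x')\Gamma'g_{\omega_n}(x',x)\big].
\]
The interaction energy, measured with respect to $t$, is thus given by the usual one-loop formula
\begin{equation}\label{Udef}
U(x,x')=2G_F^2\,T\sum_{n\in\mathbb Z}\tr\big[\Gamma g_{\omega_n}(x,x')\Gamma'g_{\omega_n}(x',x)\big].
\end{equation}
This is the quantity we study. The potential measured locally at $x$ is $U/N(x)$. At $T=0$, which is the Boulware state, $T\sum_n$ always means $\int d\omega/2\pi$. Convergence for $x\ne x'$ will follow from the estimates of Section \ref{general}.

Let $X_\omega:S_x\to S_{x'}$ be the upper left block of $g_\omega(x',x)$, regarded as a $2\times2$ matrix in $SU(2)$ frames. Let $X^\sharp$ denote the adjugate of $X$, so that $X^\sharp X=\det X$.

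\begin{lemma}\label{split}
We have $U=qq'U_0+U_1$, where
\begin{equation}\label{U01}
U_0=8G_F^2\,T\sum_{n\ge0}\re\det X_{\omega_n},\qquad
U_1=4G_F^2\,T\sum_{n\ge0}\re\tr\big[\sigma(s)X^\sharp_{\omega_n}\sigma(s')X_{\omega_n}\big].
\end{equation}
\end{lemma}
\begin{proof}
Time reversal $\mathcal C$ acts on each summand by complex conjugation followed by $i\sigma_2$. It commutes with $H$, so $g_{-\omega}=\mathcal Cg_\omega\mathcal C^{-1}$. The upper left block of $g_\omega(x,x')=g_{-\omega}(x',x)^\dagger$ is therefore $\sigma_2X_\omega^{\mathsf T}\sigma_2=X^\sharp_\omega$. In (\ref{Udef}) the terms with $\pm\omega$ are complex conjugates. The terms containing one spin are proportional to $\det X_\omega\tr\sigma(s)$ or $\det X_\omega\tr\sigma(s')$, and vanish.
\end{proof}

We call $U_0$ the lepton number potential and $U_1$ the spin potential.

\section{The force in $\R_t\times\Ht$}\label{hyp}

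Hyperbolic space is the local model for every horizon, so we treat it first. We take unit radius, $N=1$ and $m=0$, and consider only the first summand. The Green's function is known \cite{Camporesi}, but the derivation is short.

Put the pole at the centre of the Poincar\'e ball. Let $\chi$ be the distance from the pole, $n$ the outward radial unit vector and $\xi$ a spinor which is parallel along radial geodesics. Conformal covariance shows that $\xi/\cosh^2\frac\chi2$ and $\sigma(n)\xi/\sinh^2\frac\chi2$ are harmonic when $\xi$ is constant in the Cartesian frame of the ball. Hence $(\varphi_1+\varphi_2\sigma(n))\xi$ is annihilated by $L_\omega$ when
\begin{equation}
\varphi_1'+\varphi_1\tanh\tfrac\chi2+\omega\varphi_2=0,\qquad
\varphi_2'+\varphi_2\coth\tfrac\chi2+\omega\varphi_1=0 .
\end{equation}
For $\omega>0$, the solution which is square integrable at infinity and has the flat singularity $i\sigma(n)/4\pi\chi^2$ is
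\begin{equation}\label{GH}
G_\omega=\frac{i}{4\pi}\big(\varphi_1+\varphi_2\sigma(n)\big)\Pi,\qquad
\varphi_1=\frac{\omega+\frac12\tanh\frac\chi2}{e^{\omega\chi}\sinh\chi},\qquad
\varphi_2=\frac{\omega+\frac12\coth\frac\chi2}{e^{\omega\chi}\sinh\chi},
\end{equation}
where $\Pi$ is parallel transport along the geodesic. Writing $|G|^2=\tr G^\dagger G$, we find
\begin{equation}\label{detG}
\det G_\omega=\frac{e^{-2\omega\chi}(2\omega+\coth\chi)}{16\pi^2\sinh^3\chi},\qquad
|G_\omega|^2=\frac{e^{-2\omega\chi}\big(2\omega^2+2\omega\coth\chi+\coth^2\chi-\frac12\big)}{8\pi^2\sinh^2\chi}.
\end{equation}
Identify the spins using $\Pi$, and resolve them along and across the geodesic. Since $\sigma(s'_\perp)$ anticommutes with $\sigma(n)$,
\begin{equation}\label{trG}
\re\tr\big[\sigma(s)G_\omega^\sharp\sigma(s')G_\omega\big]=2\det G_\omega\,s_\parallel s'_\parallel-|G_\omega|^2\,s_\perp\cdot s'_\perp .
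\end{equation}

The frequency sums follow by differentiating $2T\sum_{n\ge0}e^{-2\omega_n\chi}=F(\chi)$, where $F=T/\sinh(2\pi T\chi)$ for $T>0$ and $F=1/2\pi\chi$ for $T=0$. The result is
\begin{align}
U_0&=\frac{G_F^2}{4\pi^2}\,\frac{F\coth\chi-F'}{\sinh^3\chi},\label{U0H}\\
U_1&=U_0\,s_\parallel s'_\parallel-\frac{G_F^2}{8\pi^2}\,\frac{F''-2F'\coth\chi+(2\coth^2\chi-1)F}{\sinh^2\chi}\,s_\perp\cdot s'_\perp.\label{U1H}
\end{align}
At small $\chi$ this gives
\[
U\sim\frac{G_F^2}{4\pi^3\chi^5}\Big(qq'+s_\parallel s'_\parallel-\tfrac32s_\perp\cdot s'_\perp\Big),
\]
which is the flat space potential of Feinberg and Sucher together with its known spin dependence \cite{FS,Stadnik}.

At $T=0$, equation (\ref{U0H}) reads
\begin{equation}\label{correct}
U_0=\frac{G_F^2\,(\chi\cosh\chi+\sinh\chi)}{8\pi^3\chi^2\sinh^4\chi}.
\end{equation}
The formula in \cite{GW} has an extra term $-\chi^2\,\mathrm{Shi}\,\chi$ in the bracket, which cancels the leading behaviour at large $\chi$. The source of this term is the completeness relation assumed there. It uses the weight $\omega^2$, appropriate to scalars, whereas the Plancherel weight for spinors on $\Ht$ is $\omega^2+\frac14$ \cite{CH}. With this replacement the factor $\omega^2/(1+4\omega^2)$ in the last frequency integral of that calculation becomes $\frac14$, and the integral gives precisely (\ref{correct}).

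\section{No-hair properties of a general static horizon}\label{general}

Let $x'$ lie at distance $\delta$ from $\Sigma$ on the normal through $y\in\Sigma$, and identify vectors at $x'$ and $y$ by parallel transport. Let $T_H=\kappa/2\pi$ be the Hawking temperature of the component containing $y$. Measuring $\delta$ in a fixed unit of length, we put
\begin{equation}
\ell=\log\frac1\delta,\qquad
\Theta=\frac{T}{\sinh(T\ell/T_H)}\quad(T>0),\qquad \Theta=\frac{T_H}{\ell}\quad(T=0).
\end{equation}
For fixed $T>0$ we have $\Theta\sim2T\delta^{T/T_H}$. Our main results are the following.

\begin{theorem}\label{main}
There are a real function $c_T(x,y)$ and a linear map $\mathbf b_T(x,y):T_y\M\to T_x\M$, continuous in $T\ge0$, $x\in\M\setminus\Sigma$ and $y\in\Sigma$, such that as $\delta\to0$
\begin{equation}\label{mainf}
U_0=4G_F^2\,\delta\,\Theta\,\big(c_T(x,y)+o(1)\big),\qquad
U_1=2G_F^2\,\Theta\,\big(s\cdot\mathbf b_T(x,y)s'+o(1)\big).
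\end{equation}
This holds uniformly for bounded $T$, $s$ and $s'$, for $y\in\Sigma$, and for $x$ in compact subsets of the interior. The map $\mathbf b_T$ annihilates the normal to $\Sigma$, and on $T_y\Sigma$ it multiplies all lengths by the same factor $b_T(x,y)\ge0$. If $s'$ is normal then $U_1=O(\delta\,\Theta)$.
\end{theorem}

\begin{theorem}\label{sharp}
Fix $T\ge0$ and $y\in\Sigma$, and let $x_\epsilon$ be at distance $\epsilon$ from $y$ along the normal. As $\epsilon\to0$,
\begin{equation}\label{sharpf}
c_T(x_\epsilon,y)\sim\frac{1+T/T_H}{2\pi^2\,\epsilon^{5+T/T_H}},\qquad
b_T(x_\epsilon,y)\sim\frac{(1+T/T_H)^2}{4\pi^2\,\epsilon^{4+T/T_H}}.
\end{equation}
In particular $c_T(\cdot,y)>0$ on a non-empty open set. Moreover $b_T(\cdot,y)>0$ on an open dense set. If $\gamma$ and $N$ are real analytic in the interior, then $c_T(\cdot,y)\ne0$ on an open dense set as well.
\end{theorem}

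The reason for the two different rates is simple. Near the horizon the propagator falls like $\delta^{\omega/\kappa}$, so the lowest frequency $\omega=\pi T$ dominates. To leading order it contains only neutrinos moving along the normal, whose spin is tied to their direction of motion, and so $X_\omega$ has rank one. The lepton number potential involves $\det X_\omega$ and loses a power of $\delta$. A tangential spin vertex can flip the spin of the neutrino, and suffers no such loss. The work lies in making this uniform as $\omega\to0$, where (\ref{resbound}) is of no use.

\subsection{Spinors near the horizon}

We use boundary charts $[0,\rho_0)\times\Delta$, with $\rho$ the distance to $\Sigma$, $\rho_0\le1$, and $\Delta$ a disc with coordinates $y$. We choose a frame which is parallel along the normals and has $e_3=\partial_\rho$. Then $\alpha_3$ is a constant matrix, and we write $u=u_++u_-$ according to its eigenvalue $\pm1$. Since $N^{-1}-(\kappa\rho)^{-1}$ is smooth,
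\begin{equation}\label{normal}
i\alpha_3L_\omega=\dd+A+W,\qquad \dd=\partial_\rho+\frac{\nu}{\rho}\alpha_3,\qquad \nu=\frac\omega\kappa .
\end{equation}
Here $A$ is a first order elliptic operator in $y$, with principal part $\alpha_3\alpha^a\partial_a$, which anticommutes with $\alpha_3$. It contains the mass term. The matrix $W$ commutes with $\alpha_3$ and is affine in $\omega$. Both are smooth up to $\rho=0$.

Fix $\omega_*>0$. In this subsection $0\le\omega\le\omega_*$, and constants depend only on $\omega_*$, $\kappa$, the cut-offs used, the ellipticity of $A$ and bounds on derivatives of the coefficients of $A$ and $W$. We write $\|u\|_k$ for the norm in $L^2(d\rho;H^k(dy))$, and $\|u(\rho)\|$ for the norm in $L^2(dy)$.

Call a square integrable spinor, smooth for $\rho>0$, \emph{admissible} if there is a sequence $\rho_j\to0$ along which $\|u_+(\rho_j)\|\to0$ and $\|u_-(\rho_j)\|$ is bounded. Smooth elements of $\Hil$ are admissible, because $\int\|u(\rho)\|^2d\rho/\rho<\infty$. For an admissible spinor with $\dd u\in L^2$, integration gives, for $\rho<\rho'$,
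\begin{equation}\label{ode}
u_+(\rho)=\int_0^\rho\Big(\frac z\rho\Big)^\nu\dd u_+(z)\,dz,\qquad
u_-(\rho)=\Big(\frac{\rho}{\rho'}\Big)^\nu u_-(\rho')-\int_\rho^{\rho'}\Big(\frac\rho z\Big)^\nu\dd u_-(z)\,dz .
\end{equation}

\begin{lemma}\label{energy}
Let $u$ be admissible and supported in a compact subset of the chart, which may meet $\rho=0$. Then, whenever the right hand side is finite,
\begin{equation}\label{tang}
\|\dd u\|_k+\|u\|_{k+1}\le C_k\big(\|L_\omega u\|_k+\|u\|_k\big).
\end{equation}
Also
\begin{equation}\label{poinc}
\|u_+(\rho)\|\le\rho^{1/2}\|\dd u\|_0,\qquad \|u(\rho)\|\le\rho_0^{1/2}\|\dd u\|_0 .
\end{equation}
\end{lemma}
\begin{proof}
Bounded zeroth order terms do not affect (\ref{tang}), so we may drop $W$ and take $A$ to be symmetric with respect to $dy$. Let $w=J\partial_y^Iu$, where $J$ is a Friedrichs mollifier in $y$ and $|I|\le k$. As $A$ anticommutes with $\alpha_3$, we have $\re\langle\alpha_3w,Aw\rangle=0$, and the singular term drops out of the cross terms. Integrating over $\rho>\rho_j$ therefore gives
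\begin{equation}\label{identity}
\|(\dd+A)w\|^2=\|\dd w\|^2+\|Aw\|^2-\int\langle w,(\partial_\rho A)w\rangle\,d\rho-2\re\langle w_+,Aw_-\rangle\big|_{\rho_j}.
\end{equation}
For fixed $J$ the last term tends to zero, by admissibility. The one before it is at most $C\|w\|_0\|w\|_1$, and ellipticity gives $\|w\|_1\le C(\|Aw\|_0+\|w\|_0)$. Hence
\[
\|\dd w\|_0+\|w\|_1\le C\big(\|(\dd+A)w\|_0+\|w\|_0\big).
\]
The operator $J\partial_y^I$ commutes with $\dd$. By Friedrichs' lemma its commutator with $A$ is bounded from $H^k$ to $L^2$, uniformly in $J$. Letting $J\to1$ proves (\ref{tang}). The bounds (\ref{poinc}) follow from (\ref{ode}) with $\rho'=\rho_0$, since both kernels are at most $1$.
\end{proof}

\begin{lemma}\label{expansion}
Let $u$ be admissible, with $L_\omega u=0$ in the chart. On any smaller chart,
\begin{equation}\label{exp}
u_-=\rho^\nu\big(P(y)+O(\rho)\big),\qquad
u_+=-\rho^{\nu+1}\Big(\frac{A_0P(y)}{1+2\nu}+O(\rho)\Big),
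\end{equation}
where $A_0=A|_{\rho=0}$. The spinor $P$, the constants in the remainders, and all their $y$-derivatives are bounded by multiples of $\|u\|_0$.
\end{lemma}
\begin{proof}
Apply (\ref{tang}) for $k=0,1,\dots$ with nested cut-offs, and then (\ref{ode}) and the Sobolev inequality in $y$. This shows that $u$ and all its $y$-derivatives are bounded on a smaller chart.

Now suppose that they are $O(\rho^\lambda)$, with $0\le\lambda\le\nu$. The same is then true of $\dd u=-(A+W)u$. Put $\lambda'=\min(\nu,\lambda+\frac12)$. Using $(\rho/z)^\nu\le(\rho/z)^{\lambda'}$ in (\ref{ode}), we find $u_+=O(\rho^{\lambda+1})$ and $u_-=O(\rho^{\lambda'})$, again with all $y$-derivatives. After a number of steps which is bounded in terms of $\omega_*/\kappa$, we reach $u_-=O(\rho^\nu)$ and $u_+=O(\rho^{\nu+1})$.

It follows that $\partial_\rho(\rho^{-\nu}u_-)=\rho^{-\nu}\dd u_-$ is bounded, which gives the first expansion. Then $\dd u_+=-Au_--Wu_+=-\rho^\nu(A_0P+O(\rho))$, and (\ref{ode}) gives the second.
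\end{proof}

\subsection{Low frequencies}

As $\omega\downarrow0$ the term $i\omega/N$ turns into the absorbing boundary condition $u_+|_\Sigma=0$. In spin geometry this is known as the MIT bag condition; see \cite{Raulot} for its Green's function on compact manifolds. Let $\mathcal E$ be the space of spinors which are locally $H^1$ up to $\Sigma$, satisfy $u_+|_\Sigma=0$, and have $\nabla u$, $u/r$ and $mu$ square integrable on the ends. The following flux argument is standard for this boundary condition, and needs no assumption on the curvature.

\begin{lemma}\label{unique}
If $u\in\mathcal E$ and $\D u=0$, then $u=0$.
\end{lemma}
\begin{proof}
The current $u^\dagger\alpha^ju$ has zero divergence. By Lemma \ref{ends}(ii) it has no flux at infinity, so
\[
0=\int_\Sigma u^\dagger\alpha_3u=-\int_\Sigma|u_-|^2 .
\]
Thus $u$ vanishes on $\Sigma$. Extend $\gamma$ smoothly a little way beyond $\Sigma$, and extend $u$ by zero. The result is a weak, hence smooth, solution which vanishes on an open set. Unique continuation completes the proof.
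\end{proof}

Cover $\M$ by a thin collar of boundary charts, a compact subset $K_0$ of the interior, and the far regions of the ends. Let $\tn{u}$ be the sum of $\|\dd u\|_0+\|u\|_1$ over the charts, the $H^1$ norm on $K_0$, and $\|\nabla u\|+\|u/r\|+m\|u\|$ over the far regions. It controls the $H^1$ norm on every compact subset of the interior, uniformly for $\omega\le\omega_*$.

\begin{lemma}\label{low}
If the collar is thin enough and the far regions are far enough out, then
\begin{equation}\label{uniform}
\tn{R_\omega f}\le C\|f\|
\end{equation}
for $0<\omega\le\omega_*$ and all $f\in C_c^\infty(\M\setminus\Sigma)$. As $\omega\downarrow0$, $R_\omega f$ converges locally in the interior to the unique solution $R_0f\in\mathcal E$ of $\D u=f$, which also obeys (\ref{uniform}).
\end{lemma}
\begin{proof}
Let $u=R_\omega f$. Cut $u$ off to a collar of width $\rho_0$, and apply (\ref{tang}) with $k=0$ using a partition of unity on $\Sigma$. By (\ref{poinc}), the lower order term is at most $C\rho_0$ times the left hand side, and can be absorbed if $\rho_0$ is small. On the ends use Lemma \ref{ends}(i), and elsewhere use the interior elliptic estimate. Derivatives of the cut-offs in $\rho$ and $r$ are compactly supported in the interior, so
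\begin{equation}\label{semi}
\tn{u}\le C\big(\|f\|+\|u\|_{L^2(K_1)}\big)
\end{equation}
for some compact subset $K_1$ of the interior.

If (\ref{uniform}) failed, there would be $\omega^{(j)}\in(0,\omega_*]$ and $f_j\to0$ in $L^2$ such that $u_j=R_{\omega^{(j)}}f_j$ has unit norm in $L^2(K_1)$. Since $N$ is bounded, (\ref{resbound}) forces $\omega^{(j)}\to0$. By (\ref{semi}) and Rellich's theorem, a subsequence converges locally to some $u\ne0$ with $\D u=0$. In the open collar $\dd u_j\to\partial_\rho u$ as distributions, so $u$ is $H^1$ up to $\Sigma$. The first bound in (\ref{poinc}) survives the limit and gives $u_+|_\Sigma=0$. So do the bounds on the ends. Thus $u\in\mathcal E$, contradicting Lemma \ref{unique}.

For fixed $f$, the same compactness argument shows that every sequence $\omega\downarrow0$ has a subsequence along which $R_\omega f$ converges to a solution in $\mathcal E$. By Lemma \ref{unique} this solution does not depend on the subsequence.
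\end{proof}

We now pass from smooth sources to point sources.

\begin{lemma}\label{kernel}
There are row vectors $p_\omega(x,y)$ and $\tilde p_\omega(x,y)$, continuous in $\omega\ge0$, $x$ and $y$, such that
\begin{equation}\label{Xexp}
X_\omega=\delta^{\nu}\begin{pmatrix}\delta\,\big(\tilde p_\omega+O(\delta)\big)\\ p_\omega+O(\delta)\end{pmatrix}.
\end{equation}
This holds uniformly for $0\le\omega\le\omega_*$, $y\in\Sigma$ and $x$ in a compact subset $K$ of the interior.
\end{lemma}
\begin{proof}
Let $K'$ be a compact neighbourhood of $K$ in the interior, and $\mathcal Q$ a boundary chart disjoint from $K'$. By (\ref{uniform}), $R_\omega:L^2(K')\to L^2(\mathcal Q)$ is uniformly bounded, and hence so is its adjoint. For $h\in C_c^\infty(\mathcal Q\setminus\Sigma)$ the spinor
\[
x\mapsto\int_{\mathcal Q}g_\omega(x',x)^\dagger h(x')\,dv_\gamma(x')
\]
thus has norm at most $C\|h\|$ in $L^2(K')$. It is annihilated there by $L_{-\omega}$, so interior estimates bound it pointwise on $K$ by $C\|h\|$. By duality,
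\[
\|g_\omega(\cdot,x)\|_{L^2(\mathcal Q)}\le C\qquad\text{for }x\in K .
\]
For $\omega>0$ the same argument, using (\ref{resbound}), shows that $N^{-1/2}g_\omega(\cdot,x)\in L^2(\mathcal Q)$. The columns of $g_\omega(\cdot,x)$ are therefore admissible, and Lemma \ref{expansion} applies to them. The upper and lower rows of $X_\omega$ belong to the $+$ and $-$ components respectively, which gives (\ref{Xexp}) for $\omega>0$.

The duality argument also bounds all derivatives of $g_\omega$ on compact subsets of the interior away from the diagonal. Since $R_\omega f$ is continuous in $\omega\in[0,\omega_*]$, so is $g_\omega$ on such sets. The coefficients in (\ref{Xexp}) are uniform limits, as $\delta\to0$, of the rescaled rows of $X_\omega$. They are therefore continuous up to $\omega=0$, and (\ref{Xexp}) holds there too.
\end{proof}

\subsection{High frequencies}

High frequencies are suppressed by the large optical distance from $x$ to $x'$. We use the method of Combes and Thomas \cite{CT}.

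\begin{lemma}\label{high}
Given $K$ as above, there are $C$, $j$ and $\delta_0$ such that
\begin{equation}
|g_\omega(x',x)|\le C\,\omega^j\,\delta^{\omega/3\kappa-j}\qquad\text{for }x\in K,\quad \omega\ge\kappa,\quad \delta<\delta_0 .
\end{equation}
\end{lemma}
\begin{proof}
Let $\phi$ be half the optical distance from $K'$, truncated at an arbitrarily large value. Then $N|d\phi|\le\frac12$, and $e^{\omega\phi}(H-i\omega)e^{-\omega\phi}$ differs from $H-i\omega$ by an operator of norm at most $\omega/2$. Its inverse therefore has norm at most $2/\omega$.

Let $B$ be the $\gamma$-ball of radius $\delta/2$ about $x'$. Since $N=\kappa\rho+O(\rho^2)$, the optical distance from $B$ to $K'$ is at least $\ell/\kappa-C$. For small $\delta$ it follows that
\[
\big\|1_B(H-i\omega)^{-1}1_{K'}\big\|\le\frac2\omega\,e^{-\omega(\ell/\kappa-C)/2}\le\frac2\omega\,\delta^{\omega/3\kappa}.
\]
Interior estimates on $K'$, and on $B$ after rescaling it to unit size, convert this into a pointwise bound. They cost only fixed powers of $\omega$ and $1/\delta$.
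\end{proof}

The same argument shows that $g_\omega(x',x)$ decays exponentially in $\omega$ at any two distinct points. With Lemma \ref{low}, this proves the convergence of (\ref{Udef}).

\subsection{The rates}

\begin{proof}[Proof of Theorem \ref{main}]
Write $p_\omega=(p_1,p_2)$ and $\tilde p_\omega=(\tilde p_1,\tilde p_2)$. From (\ref{Xexp}),
\begin{align}
\det X_\omega&=\delta^{2\nu+1}\big(\tilde p_1p_2-\tilde p_2p_1+O(\delta)\big),\label{detX}\\
\tr\big[\sigma(s)X_\omega^\sharp\sigma(s')X_\omega\big]&=\delta^{2\nu}\big((s_1'-is_2')\,Z\cdot s+O(\delta)\big),\label{trX}
\end{align}
where
\begin{equation}
Z=\big(p_2^2-p_1^2,\ i(p_1^2+p_2^2),\ 2p_1p_2\big).
\end{equation}
We define, with everything evaluated at $\omega=\pi T$,
\begin{equation}\label{coeff}
c_T=\re(\tilde p_1p_2-\tilde p_2p_1),\qquad
\mathbf b_Ts'=s_1'\re Z+s_2'\im Z,\qquad b_T=|p_1|^2+|p_2|^2 .
\end{equation}
Since $Z\cdot Z=0$ and $Z\cdot\bar Z=2b_T^2$, the vectors $\re Z$ and $\im Z$ are orthogonal and of length $b_T$. This proves the statements about $\mathbf b_T$.

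It remains to sum over frequencies. Let $T\le T_*$, so that $\Theta\ge2T_*\delta^{T_*/T_H}$. By Lemma \ref{high}, the frequencies above $\omega_*\ge\kappa$ contribute $O(\delta^{\omega_*/2\kappa-2j})$ to (\ref{U01}), uniformly in $T$. We choose $\omega_*>\pi T_*$ so large that this is $o(\delta\,\Theta)$. For the other frequencies we use (\ref{detX}) and (\ref{trX}). The weights which appear have the total
\begin{equation}
T\sum_{n\ge0}\delta^{2\omega_n/\kappa}=\frac\Theta2 .
\end{equation}
For any $\eta>0$, the frequencies $\omega\ge\pi T+\eta$ carry at most a fraction $\delta^{2\eta/\kappa}$ of this total. Both statements remain true for the integral at $T=0$. The coefficients in (\ref{detX}) and (\ref{trX}) are uniformly continuous in $\omega\in[0,\omega_*]$, so we may replace them by their values at $\pi T$ with an error $o(1)$. This gives (\ref{mainf}). If $s'$ is normal, the leading term in (\ref{trX}) is absent, and the same sum gives $U_1=O(\delta\,\Theta)$.
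\end{proof}

To show that the coefficients do not vanish, we magnify a neighbourhood of a point on the horizon until it becomes Rindler space.

\begin{proof}[Proof of Theorem \ref{sharp}]
Put $\omega=\pi T$, so that $2\nu=T/T_H$. Centre a boundary chart at $y$, with coordinates $z$ in which $\gamma$ is Euclidean at the origin, and rescale it by $1/\epsilon$. The operator $\epsilon L_\omega$ tends to
\[
L^0=-i\alpha^j\partial_j-i\nu/\rho
\]
on the half-space $\rho>0$. The coefficients $A$ and $W$ in (\ref{normal}) converge smoothly up to $\rho=0$, so the constants in Lemma \ref{expansion} are uniform in $\epsilon$. The optical metric of the limit is the upper half-space model of $\Ht$. Hence $L^0$ has a Green's function $g^0$ whose upper left block is $G_\nu/\rho\rho'$.

We claim that the rescaled kernels $g^\epsilon=\epsilon^2g_\omega(\epsilon z',\epsilon z)$ tend to $g^0$. Let $f$ be smooth and compactly supported in the open half-space, and let $u^\epsilon$ be the result of applying $g^\epsilon$ to it.

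If $\omega>0$, then (\ref{resbound}) scales to
\[
\int\rho^{-1}|u^\epsilon|^2\le C\int\rho\,|f|^2 .
\]
Every weak limit solves $L^0u=f$ and lies in $L^2(dz/\rho)$. It is unique, by self-adjointness of the Dirac operator on $\Ht$.

If $\omega=0$, then (\ref{uniform}) bounds the $H^1$ norm, and hence the $L^6$ norm, in the collar. These bounds scale to
\[
\|\partial u^\epsilon\|+\|u^\epsilon\|_{L^6}\le C\|f\| .
\]
Every weak limit solves $L^0u=f$, obeys the same bounds and has $u_+=0$ on the boundary. For such spinors (\ref{identity}) and approximation by compactly supported ones give $\|L^0u\|=\|\partial u\|$, so the limit is again unique. It is the solution given by $g^0$. Indeed, with the pole at the centre of the Poincar\'e ball and $\varrho=\tanh\frac\chi2$, the Euclidean spinor corresponding to $G_0$ is
\begin{equation}\label{ball}
2\cosh^2\tfrac\chi2\;G_0=\frac{i}{8\pi}\Big(1+\frac{\sigma(n)}{\varrho^2}\Big).
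\end{equation}
This is smooth up to $\varrho=1$, and satisfies the boundary condition there because $n$ points towards the horizon. A M\"obius transformation carries it to the half-space, with any pole, and it then decays like $|z|^{-2}$. The second summand is treated in the same way, with $\sigma$ replaced by $-\sigma$.

In both cases $g^\epsilon$ is uniformly bounded as an operator from $L^2$ of a compact subset of the interior to $L^2$ of a bounded boundary chart. The proof of Lemma \ref{kernel} therefore applies to the family $g^\epsilon$. It shows that $g^\epsilon\to g^0$ locally uniformly off the diagonal, and that the expansion (\ref{Xexp}) is uniform in $\epsilon$. So the rescaled coefficients $\epsilon^{2+\nu}p_\omega(x_\epsilon,y)$ and $\epsilon^{3+\nu}\tilde p_\omega(x_\epsilon,y)$ tend to those of $g^0$.

For two points at heights $1$ and $\delta$ on the same normal we have $e^{-\chi}=\delta$, and (\ref{detG}) gives
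\[
\frac{\det G_\nu}{\delta^2}\sim\frac{1+2\nu}{2\pi^2}\,\delta^{2\nu+1},\qquad
\frac{|G_\nu|^2}{\delta^2}\sim\frac{(1+2\nu)^2}{4\pi^2}\,\delta^{2\nu}.
\]
Comparison with (\ref{Xexp}) and (\ref{coeff}) proves (\ref{sharpf}).

Finally, as a function of $x$, $p_\omega^\dagger$ is the first summand of a solution $\psi$ of $L_{-\omega}\psi=0$. This is because $\psi$ is a locally uniform limit of rescaled columns of $g_{-\omega}(x,x')$. Suppose that $p_\omega$ vanishes on an open set. If $m=0$ the first summand solves an equation by itself. If $m>0$ the equation shows that the second summand vanishes on the same set. In either case unique continuation gives $p_\omega\equiv0$, contradicting (\ref{sharpf}). Thus $b_T>0$ on an open dense set. The same description applies to $\tilde p_\omega$. For an analytic metric both rows are therefore analytic in $x$, by elliptic regularity, and so is $c_T$, which is not identically zero.
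\end{proof}

\section{Exact calculations for spherical horizons}

In this section the neutrino is massless.

\subsection{de Sitter}

The static patch of unit radius has optical metric exactly $\Ht$, and $T_H=1/2\pi$. The Green's function is $G_\omega/N(x)N(x')$. The potentials at any temperature are therefore (\ref{U0H}) and (\ref{U1H}) divided by $N(x)^2N(x')^2$.

Put $x$ at the centre of the patch, so that $N(x)=1$, $N(x')=1/\cosh\chi$ and $\delta\sim2e^{-\chi}$. At $T=0$ we find
\begin{equation}
U_0\sim\frac{G_F^2}{8\pi^3}\,\frac{\delta}{\ell},\qquad
U_1\sim-\frac{G_F^2}{16\pi^3}\,\frac{s_\perp\cdot s'_\perp}{\ell}.
\end{equation}
Thus the corrected potential (\ref{correct}) gives Hartle's rate. The disagreement was attributed in \cite{GW} to the extra modes of the Schwarzschild exterior, but it comes from the Plancherel weight. At $T=T_H$ we have exactly
\begin{equation}
U_0=\frac{G_F^2\cosh^3\chi}{4\pi^3\sinh^5\chi},\qquad
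U_1=U_0\,s_\parallel s'_\parallel-\frac{G_F^2\cosh^2\chi\,(3\coth^2\chi-1)}{8\pi^3\sinh^3\chi}\,s_\perp\cdot s'_\perp .
\end{equation}
These fall like $\delta^2$ and $\delta$, as Theorem \ref{main} requires.

\subsection{Schwarzschild and Reissner-Nordstr\"om}

Here $N^2=1-2M/r+Q^2/r^2$. Let $\mu=\sqrt{M^2-Q^2}>0$, so that the horizon is at $r_+=M+\mu$ and $\kappa=\mu/r_+^2$. We use the observation of \cite{GW} that the spatial metric is conformal to $\Ht$. Setting $r=M+\mu\coth\chi_0$, one finds $N=\mu/(r\sinh\chi_0)$ and
\begin{equation}
\gamma=\Omega^2\big(d\chi_0^2+\sinh^2\chi_0\,(d\theta^2+\sin^2\theta\,d\phi^2)\big),\qquad \Omega=\frac{r}{\sinh\chi_0}.
\end{equation}
Spatial infinity becomes the origin of $\Ht$.

At $T=0$ the coefficients involve only $R_0$, and the equation for $R_0$ is conformally covariant. The kernel $G_0/\Omega(x)\Omega(x')$ is a Green's function for $\D$ on the first summand. By (\ref{ball}) it is smooth up to the horizon and obeys the boundary condition. It decays like $\Omega^{-1}=O(r^{-2})$ at infinity. By Lemma \ref{unique} it is therefore equal to $X_0$.

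Let $x$ have radius $r$ and angular distance $\theta$ from $y$, and put
\begin{equation}
\Lambda=r-M-\mu\cos\theta .
\end{equation}
As $\delta\to0$ we have $\Omega(x')\sim\delta$. The hyperbolic cosine rule then gives, for the hyperbolic distance $\chi$ from $x$ to $x'$,
\[
\sinh\chi\sim\frac{r_+\Lambda}{rN(r)\,\delta},\qquad \Omega(x)\Omega(x')\sinh\chi\to\frac{r\,r_+\Lambda}{\mu}.
\]
From (\ref{detG}) and (\ref{trG}) at $\omega=0$ we obtain
\begin{equation}
c_0=\frac{\mu^2N(r)}{16\pi^2\,r\,r_+^3\Lambda^3},\qquad
b_0=\frac{\mu^2}{16\pi^2\,r^2r_+^2\Lambda^2},\qquad
\mathbf b_0s'=-b_0\,\Pi s'_{\rm tan}.
\end{equation}
Here $s'_{\rm tan}$ is the part of $s'$ tangent to the horizon. The map $\Pi$ is hyperbolic parallel transport along the geodesic from $y$ to $x$, acting on components in orthonormal frames. Theorem \ref{main} now gives the Boulware potentials
\begin{equation}
U_0\sim\frac{G_F^2\,\mu^3N(r)}{8\pi^3\,r\,r_+^5\Lambda^3}\;\frac{\delta}{\log(1/\delta)},\qquad
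U_1=-\frac{G_F^2\,\mu^3}{16\pi^3\,r^2r_+^4\Lambda^2}\;\frac{s\cdot\Pi s'_{\rm tan}+o(1)}{\log(1/\delta)}.
\end{equation}
For Schwarzschild one sets $\mu=M$ and $r_+=2M$. Both $c_0$ and $b_0$ are positive everywhere outside the horizon. Through $\Lambda$, they record the point at which the lepton approaches it.

\section{Conclusion}

We have shown that the neutrino force is lost at every static non-degenerate horizon in our class, at rates which depend only on $T/T_H$. The global geometry and the neutrino mass enter only through the coefficients, and these never vanish identically. In the Hartle-Hawking state, spin is lost at the same rate as scalar hair and lepton number at the same rate as massive vector hair. In the Boulware state spin is lost more slowly than any power of $\delta$.

The results concern static classical leptons, at order $G_F^2$, with the neutrinos in equilibrium. We have not treated rotating or degenerate horizons, nor the Unruh state. The last of these would require estimates at real frequency, which our method does not supply.

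\appendix
\section{Estimates at an asymptotically flat end}

We prove here the two facts about spatial infinity used in Section \ref{general}.

\begin{lemma}\label{ends}
(i) There are $r_0$ and $C$, independent of $\omega$, such that
\[
\|\nabla v\|+\|v/r\|+m\|v\|\le C\|L_\omega v\|
\]
for every smooth square integrable $v$ supported in $r>r_0$.

(ii) Suppose that $\D u=0$ on an end, and that $\nabla u$, $u/r$ and $mu$ are square integrable there. Then the flux of $u^\dagger\alpha^ju$ through large spheres is zero.
\end{lemma}
\begin{proof}
(i) Suppose first that $v$ has compact support. With $\mathcal R$ the scalar curvature of $\gamma$, the Lichnerowicz formula gives
\[
\|L_\omega v\|^2=\|\nabla v\|^2+\int\Big(\frac{\mathcal R}4+m^2+\frac{\omega^2}{N^2}\Big)|v|^2-\omega\int v^\dagger\alpha(\nabla N^{-1})\,v .
\]
We have $\mathcal R=O(r^{-2-\tau})$ and $|\omega\nabla N^{-1}|\le\omega^2/N^2+Cr^{-2-2\tau}$. The terms of uncertain sign are therefore bounded below by $-Cr_0^{-\tau}\|v/r\|^2$. For large $r_0$ they are absorbed using Hardy's inequality $\|v/r\|\le C\|\nabla v\|$. The general case follows by cutting $v$ off at large radius.

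(ii) The flux does not depend on the sphere, and is bounded by the integral of $|u|^2$ over it. If $m>0$ then $u\in L^2$, and this integral tends to zero along a sequence of spheres.

If $m=0$, interior estimates on annuli give $u=O(r^{-1/2})$. Suppose that $u=O(r^{-a})$ with $\frac12\le a\le1$, so that also $\nabla u=O(r^{-a-1})$. Cut $u$ off to the end and regard it as a spinor $v$ on $\R^3$. The flat Dirac operator applied to $v$ is $O(r^{-a-1-\tau})$. There are no non-zero decaying harmonic spinors on $\R^3$, so $v$ is the convolution of this source with the flat Green's function, which is $O(r^{-2})$. As $a+\tau<2$, this gives $u=O(r^{-a-\tau})$. After finitely many steps the exponent exceeds $1$, and the flux vanishes.
\end{proof}

\end{document}
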